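\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Fal}{\mathrm{Fal}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator*{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
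\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Ranks over ring class fields of small conductor]{On the rank of elliptic curves over ring class fields of small conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $K$ any imaginary quadratic field of large discriminant $D$ such that $L(s,E/K)$ has sign $-1$. For some prime $q\le 5\log|D|$, the Heegner points of conductor $q$ generate a group of rank at least $|D|^{1/2-\epsilon}$. The exponent is optimal. When $-D$ is prime, there is a conductor $c\le \exp(O((\log\log|D|)^2))$ such that the rank of $E$ over the ring class field $K[c]$, its analytic rank, and the degree $[K[c]:K]$ are asymptotically equal. The proof uses congruences in place of moments of $L$-functions.

\medskip
\noindent{\bf R\'esum\'e.} Lorsque le signe de $L(s,E/K)$ vaut $-1$, on obtient l'exposant optimal $1/2$ pour le rang des points de Heegner en autorisant un conducteur de taille $\log|D|$. Pour $-D$ premier, on donne un \'equivalent du rang de $E$ sur un corps de classes d'anneau de petit conducteur.
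\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results.}

\subsection{Heegner points and Mordell--Weil groups.}
Fix an elliptic curve $E/\Q$ of conductor $N$. Let $K=\Q(\sqrt D)$ be an imaginary quadratic field of discriminant $D$, with class group $\Cl_D$ and class number $h(D)$. Let $K[c]$ be its ring class field of conductor $c$, so that $K[1]=H_D$ is the Hilbert class field. Under a sign condition, complex multiplication provides a Galois orbit of points in $E(K[c])$. We ask how much of this orbit is linearly independent.

For fixed $K$ and $c$ a large power of a fixed prime, the rank is a positive proportion of the degree, by the work of C.~Cornut~\cite{Cor} and V.~Vatsal~\cite{Vat}. Much less is known when $K$ varies. N.~Templier~\cite{Tem} proved that the Heegner points in $E(H_D)$ generate a group of rank $>|D|^\delta$ for a small $\delta>0$. The exponent is the saving in a subconvexity bound, namely $1/1057$ with the bound of Ph.~Michel~\cite{Mic}. Earlier, Michel and A.~Venkatesh~\cite{MV} had treated central values in the case of the opposite sign, and had obtained a conditional result for Heegner points. A.~Burungale and Y.~Tian~\cite{BT} proved a qualitative version over totally real fields. They conjecture that for a fixed conductor the right exponent is $1/2-\epsilon$ \cite[Conjecture 1.1]{BT}.

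That exponent would follow from the Lindel\"of hypothesis, or from a sharp bound for a second moment with about $|D|^{1/2}$ terms and conductor $|D|^4$; see \cite[\S1.7]{Tem}. We reach it unconditionally, for every large $D$, by allowing a conductor of size $\log|D|$. For prime discriminants and a slightly larger conductor we determine the rank asymptotically.

\subsection{The expected rank.}
Put $G_c=\Gal(K[c]/K)$ and $h_c=|G_c|$. We have
\begin{equation}\label{factor}
L(s,E/K[c])=\prod_{\chi\in\wh G_c}L(s,E\times\chi).
\end{equation}
Let $\sgn(E,D)$ be the sign of the functional equation of $L(s,E/K)$. If $Dc$ is prime to $N$, every factor of \eqref{factor} has this sign. Our standing hypothesis is
\begin{equation}\label{sign}
\sgn(E,D)=-1 .
\end{equation}
One expects almost every factor to have a simple zero at the centre $s=1/2$. The Birch and Swinnerton-Dyer conjecture then predicts
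\begin{equation}\label{expected}
\rank E(K[c])\sim h_c ,
\end{equation}
with almost all of the rank coming from Heegner points. If $c=|D|^{o(1)}$, then $h_c=|D|^{1/2+o(1)}$.

\subsection{Main results.}\label{results}
Call $c$ \emph{admissible} if it is squarefree and prime to $2ND$. For a prime $q\mid c$, the inertia group $\Delta_q\subset G_c$ is cyclic of order $n_q=q-\chi_D(q)$. A character of $G_c$ is \emph{primitive} if it is non-trivial on every $\Delta_q$. It is \emph{faithful at $q$} if it is injective on $\Delta_q$.

Let $P_c\in E(K[c])$ be the Heegner point of conductor $c$ (\S\ref{heegner}). Let $M_c$ be the group generated by the conjugates of the $P_{c'}$ with $c'\mid c$. For a character $\chi$ of exact conductor $c$, put
\[
P_\chi=\sum_{\sigma\in G_c}\chi(\sigma)^{-1}P_c^\sigma\in E(K[c])\otimes\C .
\]
If $P_\chi\ne0$, then $L(s,E\times\chi)$ has a simple zero at $s=1/2$.

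Genus theory introduces a factor. Among the squarefree divisors $d$ of $D$ with $(d,N)=1$ and $d\le|D|^{2/5}$, choose one with the most prime factors. Let $\nu(D)$ be the number of primes dividing $D$ but not $d$, and put
\[
\rho_D=2^{1-\nu(D)} .
\]
We always have $\rho_D\gg_\epsilon|D|^{-\epsilon}$. We have $\rho_D=1$ if $D$ is prime to $N$ and has a prime factor larger than $|D|^{3/5}$.

\begin{theorem}\label{th1}
For every sufficiently large fundamental discriminant $D<0$ satisfying \eqref{sign}, there is an admissible prime $q\le5\log|D|$ such that $P_\chi\ne 0$ for at least
\[
\tfrac15\,\rho_D\,\varphi(n_q)\,h(D)\ \gg_\epsilon\ |D|^{1/2-\epsilon}
\]
characters $\chi$ of conductor $q$. The conjugates of $P_q$ generate a subgroup of $E(K[q])$ of at least this rank.
\end{theorem}

The asymptotic \eqref{expected} will be proved under the condition
\begin{equation}\label{G}\tag{G}
\rho_D=1\quad\text{and}\quad \Cl_D\text{ has no element of order }4 .
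\end{equation}
It holds whenever $-D$ is prime.

\begin{theorem}\label{th2}
Let $D\to-\infty$ through fundamental discriminants satisfying \eqref{sign} and \eqref{G}.
\begin{enumerate}
\item[(i)] There is an admissible $c\le\exp(A(\log\log|D|)^2)$, with $A$ an absolute constant, such that the three integers
\[
\rank M_c,\qquad \rank E(K[c]),\qquad \ord_{s=1/2}L(s,E/K[c])
\]
are all of the form $h_c\,\bigl(1+O(1/\log|D|)\bigr)$.
\item[(ii)] Suppose that $C\le|D|^{1/100}$ and $\log C/\log\log|D|\to\infty$. For all admissible $c\le C$ with $o(C)$ exceptions, $P_\chi\ne0$ for $(1-o(1))h_c$ characters $\chi\in\wh G_c$.
\end{enumerate}
\end{theorem}

Both theorems come from one inequality. For admissible $cq$ with $q$ prime, consider the primitive characters of $G_{cq}$ that are faithful at $q$. Let $\rho(c,q)$ be the proportion of them with $P_\chi\neq0$.

\begin{theorem}\label{th3}
Let $D$ be sufficiently large and satisfy \eqref{sign}. Suppose either that $c=1$, or that $c\le|D|^{1/100}$ is admissible and $\Cl_D$ has no element of order $4$. Then
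\begin{equation}\label{main}
\sum_{q\nmid 2NDc}\max\Bigl(0,\,1-\frac{\rho(c,q)}{\rho_D}\Bigr)\log q\ \le\ 3\log|D| .
\end{equation}
\end{theorem}

\begin{remark}
The sum in \eqref{main} has no upper limit. Suppose that $\rho_D=1$ and $c=1$. As soon as $Q/\log|D|\to\infty$, we get $\rho(1,q)=1-o(1)$ for almost all primes $q\le Q$. Moreover $h(D)\rho(1,q)$ is an integer, by Galois conjugation. So, apart from $O(h(D)\log|D|)$ primes $q$, \emph{every} character of $G_q$ that is faithful at $q$ has $L'(1/2,E\times\chi)\neq0$.
\end{remark}

\begin{remark}
As in \cite{Tem}, we do not assume the Heegner hypothesis, and the points may come from a compact Shimura curve. In Theorems~\ref{th1} and~\ref{th3}, $D$ need not be prime to $N$.
\end{remark}

\begin{remark}
The proof bounds the left side of \eqref{main} in terms of
\[
\cL_D=\tfrac12\log|D|+\frac{L'}{L}(1,\chi_D);
\]
see \eqref{precise}. We then use the estimate
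\begin{equation}\label{gran}
\Bigl|\frac{L'}{L}(1,\chi_D)\Bigr|\le\log|D|+\log\log|D|+O(1)
\end{equation}
of A.~Granville \cite[Corollary 1]{Gra}, which refines OpenAI's recent proof that there are no Siegel zeros. This is the only recent input. With Siegel's theorem in its place, Theorem~\ref{th1} holds with $q\le|D|^\epsilon$.
\end{remark}

\subsection{The plan of the proof.}
Let $\omega$ be the form of weight two attached to $E$. For an anticyclotomic Hecke character $\psi$ of infinity type $\pm(1,-1)$, let $\theta(\psi)$ be the sum of the values of $\omega$ at the CM points, weighted by $\psi^{-1}$. These periods are algebraic. We prove three facts about them.

{\bf Non-vanishing.} Apart from the obstruction given by genus theory, the unramified twists of $\psi$ are all Galois conjugate. Hence many periods are non-zero as soon as one is. This would be false for characters of finite order.

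{\bf Size.} A non-zero period has logarithmic size $O(\log|D|)$. This bounds the sum of $\log q$ over the primes that divide it, suitably weighted.

{\bf Congruence.} Modulo a prime above $q$, the character $\psi$ agrees with a ring class character $\chi$ that is faithful at $q$. If $P_\chi=0$, then this prime divides $\theta(\psi)$.

The periods do not depend on $q$. The failures at all primes $q$ therefore share a single bound $O(\log|D|)$, and this is \eqref{main}.

\begin{remark}
Each step has a history. The conjugacy of unramified twists is D.~Rohrlich's argument for canonical Hecke characters~\cite{Roh}. The non-vanishing of periods such as $\theta(\psi)$, for varying $K$, was studied by another method in \cite{BH,BT}. Forcing many primes to divide one algebraic $L$-value is the strategy of Coates and Wiles~\cite{CW}. The congruence is an analogue of the logarithmic derivatives that they use. It is also a first-order relative of the $p$-adic formulas of Bertolini--Darmon--Prasanna~\cite{BDP} at split primes, and of Kriz~\cite{Kri} and Andreatta--Iovita~\cite{AI} at non-split primes. We give a direct proof, the same for split and inert $q$. The contribution of this article is to combine these ideas uniformly in $D$.
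\end{remark}

\subsection{Open problems.}
We obtain no new bound for $E(H_D)$ itself, and the conjecture of Burungale and Tian for a fixed conductor is not settled here. The character $\psi$ is congruent to a class group character modulo the ramified primes. These have total weight at most $\frac12\log|D|$, whereas $\theta(\psi)$ should have logarithmic size about $\frac34\log|D|$. So the argument gives nothing at these primes.

It would also be desirable to remove the factor $\rho_D$ and the condition \eqref{G}. Their only source is Proposition~\ref{nonzero}. Finally, the method says nothing when $\sgn(E,D)=+1$.

\subsection{Notation.}
We fix $K\subset\Qb\subset\C$. For a $\Z$-algebra $R$ we write $\wh R=R\otimes\wh\Z$, and for a finite abelian group $G$ we write $\wh G$ for its dual. Euler's function is $\varphi$. Implied constants and the meaning of ``large'' may depend on $E$. We always assume $D<-4$.

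\subsection{Organization.}
Section~\ref{recall} collects known results. In Section~\ref{deduce} we define the periods, state the three facts, and deduce the theorems. The three facts are proved in Sections~\ref{secnonzero}, \ref{secsize} and~\ref{seccong}. The appendix contains the descent bound needed for Theorem~\ref{th2}(i).

\section{Background: Shimura curves and the Gross--Zagier formula.}\label{recall}

\subsection{Ring class groups.}
Let $\cO_c=\Z+c\cO_K$. Class field theory identifies $G_c$ with $\wh K^\times/K^\times\wh\cO_c^\times$. For admissible $c$ there is an exact sequence
\[
1\to\prod_{q\mid c}\Delta_q\to G_c\to\Cl_D\to1,\qquad \Delta_q=(\cO_K/q)^\times/\F_q^\times .
\]
For any given prime $p$, weak approximation shows that each element of $G_c$ is represented by an idele $t$ with $t_p=1$.

\subsection{Parametrizations.}
Let $B$ be an indefinite quaternion algebra over $\Q$, possibly split, with a maximal order $\cO_B$. For an open subgroup $U\subset\wh\cO_B^\times$, let $X_U/\Q$ be the Shimura curve whose non-cuspidal complex points are $B^\times\backslash(\C-\mathbb R)\times\wh B^\times/U$. It need not be geometrically connected.

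An element $b\in\wh B^\times$ acts on the tower $X=\varprojlim X_U$ by $R_b:x\mapsto xb$, and $R_b$ is defined over $\Q$. On differential forms we write $b\,\omega=R_b^*\omega$, which is a left action. For small levels the transition maps are \'etale away from the cusps. Hence a non-cuspidal point $x\in X(\Qb)$ has a cotangent line $\Omega_x$ over $\Qb$.

\begin{lemma}\label{param}
There is a finite set of triples $(B,U,f)$, depending only on $E$, with the following properties.
\begin{enumerate}
\item[(i)] $U=\prod U_p$. For $p\nmid N$ the algebra $B_p$ is split and $U_p=GL_2(\Z_p)$.
\item[(ii)] $f:X_U\to E$ is a non-constant morphism over $\Q$. It is invariant under $\wh\Q^\times$ and sends the Hodge class to zero.
\item[(iii)] If \eqref{sign} holds, then for one of the triples there are an embedding $K\subset B$ and an element $g\in\wh B^\times$ such that $g^{-1}\wh\cO_Kg\subset\wh\cO_B$ and $g^{-1}\wh\cO_K^\times g\subset U$.
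\end{enumerate}
\end{lemma}

We recall the construction; see \cite[Chapters 1 and 3]{YZZ} and \cite[\S2]{Tem}. By the theorem of Tunnell and Saito, \eqref{sign} determines an indefinite $B$, unramified outside $N$, such that each local Jacquet--Langlands transfer $\pi_p$ has a non-zero $K_p^\times$-invariant linear form. The parametrizations of $E$ normalized by the Hodge class form a rational model of $\bigotimes_p\pi_p$. One takes for $f$ a multiple of a pure tensor. Its component is the spherical vector if $p\nmid N$, the new vector if $p\mid N$ splits in $K$, and the $K_p^\times$-invariant vector otherwise. These choices depend only on the algebras $K_p$ for $p\mid N$. The Skolem--Noether theorem provides $g$.

From now on we assume \eqref{sign} and fix these data. Put $\omega=f^*\omega_E$, where $\omega_E$ is a N\'eron differential. The form $\omega$ generates $\bigotimes_p\pi_p$. For $p\nmid N$, the representation $\pi_p$ is irreducible, unramified and infinite-dimensional.

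\subsection{Heegner points.}\label{heegner}
Let $p\nmid 2ND$. The lattice $g_p\Z_p^2$ is free of rank one over $\cO_{K,p}$. Among its $p+1$ sublattices of index $p$, exactly $n_p$ are not stable under $\cO_{K,p}$, and $\Delta_p$ permutes these simply transitively. Choose one of them, $g_p\gamma_p\Z_p^2$. Let $\tau$ be the fixed point of $K^\times$ in the upper half-plane. For admissible $c$ put
\[
g_c=g\prod_{p\mid c}\gamma_p,\qquad x_c=[\tau,g_c]\in X(\Qb),\qquad P_c=f(x_c).
\]
For $t\in\wh K^\times$ we write $t^{(c)}=g_c^{-1}tg_c$. This element lies in $U$ when $t\in\wh\cO_c^\times$. By Shimura's reciprocity law, $x_c$ is defined over $K^{\mathrm{ab}}$. With a suitable normalization of the Artin map $t\mapsto\sigma_t$, we have
\begin{equation}\label{recip}
x_c^{\sigma_t}=[\tau,tg_c]=x_c\,t^{(c)} .
\end{equation}
In particular $P_c\in E(K[c])$.

\subsection{Good reduction.}\label{reduction}
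Let $q\nmid N$. By a \emph{good level at $q$} we mean a subgroup $U'=U_qU'^q\subset U$ with $U'^q$ small enough. Then $X_{U'}$ has a smooth model over $\Z_{(q)}$, on which the central ideles act. CM points extend to integral points of this model. By the N\'eron mapping property, every morphism $X_{U'}\to E$ over $\Q$ extends to the models.

We use the Eichler--Shimura congruence relation \cite[\S10]{Car} in the following form. If $x$ has reduction $\bar x$, then the reduction of the Hecke divisor $T_q(x)$ is supported on at most two points. These are translates of $\Frob(\bar x)$ and of $\Frob^{-1}(\bar x)$ by central ideles.

\subsection{Metrics and heights.}
A non-cuspidal point $x$ of $X$ corresponds to an abelian surface $A_x$ with an action of $\cO_B$. The Kodaira--Spencer map gives a canonical isomorphism
\begin{equation}\label{KS}
H^0(A_x,\Omega^2)^{\otimes2}\simeq\Omega_x^{\otimes2}.
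\end{equation}
By \cite[Theorem 1.1]{Yua}, it comes from an isomorphism of line bundles on the smooth models of \S\ref{reduction}. By the same theorem, it carries the Faltings metric to the metric $\nm{dz}=2|\mathrm{Im}\,z|$.

If $x$ is a CM point, then $A_x$ has potentially good reduction everywhere. Through \eqref{KS}, the N\'eron differentials and the Faltings metric define a norm $\nm{\cdot}_v$ on $\Omega_x$ for every place $v$ of $\Qb$. We normalize the absolute values to extend the usual ones on $\Q$. In sums over places, $v$ runs over the places of a sufficiently large number field $F$, with weights $m_v=[F_v:\Q_p]/[F:\Q]$ for $v\mid p\le\infty$.

\begin{lemma}\label{norms}
Let $x$ be a CM point and $v$ a place above $p\le\infty$.
\begin{enumerate}
\item[(a)] For $0\neq e\in\Omega_x$ we have $\sum_vm_v\log\nm e_v=-h_\Fal(A_x)$, where $h_\Fal$ is the stable Faltings height.
\item[(b)] If $p\nmid N$ is finite, the unit ball of $\nm\cdot_v$ is the cotangent lattice of the smooth model.
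\item[(c)] If $p=\infty$ or $b_p=1$, then $R_b^*:\Omega_{xb}\to\Omega_x$ is an isometry at $v$.
\item[(d)] We have $\nm{\omega(x)}_v\le C_p$, where $C_p$ depends only on $E$ and $p$. For finite $p\nmid N$ one can take $C_p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the definition of $h_\Fal$, and (b) is the integrality of \eqref{KS}. Part (c) is clear at infinity. If $b_p=1$, then $R_b$ is induced by a quasi-isogeny prime to $p$, which respects the polarizations up to a $p$-adic unit. So (c) follows from the functoriality of the Kodaira--Spencer map.

In (d), the case $p=\infty$ is the boundedness of cusp forms, and the case $p\nmid N$ follows from (b) and \S\ref{reduction}. Let $p\mid N$. Take the moduli scheme over $\Z_{(p)}$ with maximal level at $p$ and small level outside $p$, and normalize it in the covering of level $U_p$. The result is of finite type, and CM points extend to it. By \eqref{KS}, $\omega^{\otimes2}$ is a section of the square of the Hodge bundle on the generic fibre. It becomes integral after multiplication by a fixed power of $p$.
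\end{proof}

\begin{lemma}\label{height}
We have $h_\Fal(A_{x_c})\le\cL_D+\log c+O(1)$.
\end{lemma}

\begin{proof}
The period lattice of $A_{x_1}$ is an $\cO_K$-module of rank two, and the complex structure is that of $K\otimes\mathbb R$. So $A_{x_1}$ is a product of two elliptic curves with complex multiplication by $\cO_K$. By the Chowla--Selberg formula, each of them has height $\frac12\cL_D+O(1)$. There is an isogeny of degree $c^2$ between $A_{x_c}$ and $A_{x_1}$. It changes the height by at most $\frac12\log c^2$ \cite[Lemma 5]{Fal}.
\end{proof}

\subsection{The theorems of Gross--Zagier and Kolyvagin.}\label{GZK}
Let $\chi$ have admissible conductor, and suppose that $P_\chi\ne0$.

The formula of Gross and Zagier~\cite{GZ}, in the form of \cite[Theorem 1.2]{YZZ}, expresses the height of $P_\chi$ as a non-zero multiple of $L'(1/2,E\times\chi)$ times a product of local toric integrals. This product can be non-zero only if the sign of $L(s,E\times\chi)$ is $-1$. Hence $L(s,E\times\chi)$ has a simple zero at $s=1/2$.

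Suppose also that $\chi\in\wh G_c$, and that $E$ does not have complex multiplication by a subfield of $K[c]$. Then the $\chi$-eigenspace of $E(K[c])\otimes\C$ has dimension one. This is J.~Nekov\'a\v r's extension of Kolyvagin's theorem \cite[Theorem 3.2]{Nek}.

\section{The rank of the group of Heegner points.}\label{deduce}

\subsection{The periods.}
Let $c$ be admissible. Put
\[
J_c=\wh K^\times/\wh\Q^\times\wh\cO_c^\times,\qquad \Gamma=K^\times/\Q^\times .
\]
Then $\Gamma\subset J_c$ and $J_c/\Gamma=G_c$. Define
\[
\Phi:J_c\to\Omega_{x_c},\qquad \Phi(t)=(t^{(c)}\omega)(x_c).
\]
For $\alpha\in K^\times$, the translation by $\alpha^{(c)}$ sends $[z,g_c]$ to $[\alpha^{-1}z,g_c]$. So it fixes $x_c$, and acts on $\Omega_{x_c}$ by the derivative of $\alpha^{-1}$ at $\tau$. This derivative is $\iota(\alpha)=(\alpha/\bar\alpha)^{\pm1}$, with a fixed sign that plays no role. Thus
\[
\Phi(\alpha t)=\iota(\alpha)\Phi(t).
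\]
Let $\Psi_c$ be the set of homomorphisms $\psi:J_c\to\Qb^\times$ that extend $\iota$. It is a principal homogeneous space under $\wh G_c$. For $\psi\in\Psi_c$ put
\begin{equation}\label{theta}
\theta(\psi)=\sum_{t\in J_c/\Gamma}\psi(t)^{-1}\Phi(t)\in\Omega_{x_c}.
\end{equation}
Fourier inversion on $G_c$ gives
\begin{equation}\label{inversion}
\Phi(t)=\frac1{h_c}\sum_{\psi\in\Psi_c}\psi(t)\,\theta(\psi).
\end{equation}
Let $t$ be an idele with ideal $\fa$. We can write $t^{h_c}=\alpha u$ with $\alpha\in K^\times$ and $u\in\wh\cO_c^\times$. Then
\begin{equation}\label{radical}
\psi(t)^{h_c}=\iota(\alpha),\qquad \iota(\alpha)\cO_K=(\fa/\bar\fa)^{\pm h_c}.
\end{equation}
So $\psi(t)$ has absolute value $1$ at every archimedean place, and it is a unit above $p$ if $t_p=1$.

Call $\psi$ \emph{primitive} if it is non-trivial on $\Delta_p\subset J_c$ for every $p\mid c$. If $\psi_0\in\Psi_1\subset\Psi_c$, the primitive elements of $\Psi_c$ are the $\psi_0\eta$ with $\eta\in\wh G_c$ primitive. Let $h_c^*$ be their number.

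\subsection{Three propositions.}

\begin{proposition}\label{nonzero}
Under the hypotheses of Theorem~\ref{th3}, we have $\theta(\psi)\ne0$ for at least $\rho_Dh_c^*$ primitive $\psi\in\Psi_c$.
\end{proposition}

\begin{proposition}\label{size}
Let $c$ be admissible and $\psi\in\Psi_c$. Then $\nm{\theta(\psi)}_v\le1$ for every finite $v\nmid N$. If $\theta(\psi)\ne0$, then
\[
\sum_{q\nmid NDch_c}\log q\sum_{\substack{v\mid q\\ \nm{\theta(\psi)}_v<1}}m_v\ \le\ \cL_D+\log(ch_c)+O(1).
\]
\end{proposition}

\begin{proposition}\label{cong}
Let $cq$ be admissible, with $q>163$ prime. For every place $v$ of $\Qb$ above $q$,
\[
\rho(c,q)\ \ge\ \frac1{h_c^*}\,\#\{\psi\in\Psi_c\text{ primitive}:\ \nm{\theta(\psi)}_v=1\}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{th3}.}
Let $\Psi^\sharp$ be the set of primitive $\psi\in\Psi_c$ with $\theta(\psi)\ne0$. By Proposition~\ref{nonzero}, $|\Psi^\sharp|\ge\rho_Dh_c^*$. For $q>163$ with $q\nmid 2NDc$, and for each $v\mid q$, Proposition~\ref{cong} therefore gives
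\[
\max\Bigl(0,\,1-\frac{\rho(c,q)}{\rho_D}\Bigr)\le\frac1{|\Psi^\sharp|}\,\#\{\psi\in\Psi^\sharp:\ \nm{\theta(\psi)}_v<1\}.
\]
Multiply by $m_v\log q$, sum over $v\mid q$ and over those $q$ that do not divide $h_c$, and apply Proposition~\ref{size} to each $\psi\in\Psi^\sharp$. The primes with $q\le163$ or $q\mid h_c$ contribute at most $\log h_c+O(1)$. Hence the left side of \eqref{main} is at most
\begin{equation}\label{precise}
\cL_D+\log c+2\log h_c+O(1).
\end{equation}
We have $h_c\ll_\epsilon c\,|D|^{1/2+\epsilon}$ and $c\le|D|^{1/100}$. By \eqref{gran}, the quantity \eqref{precise} is at most $(\frac52+\frac3{100}+o(1))\log|D|$. \qed

\subsection{Proof of Theorem~\ref{th1}.}
By the prime number theorem, the primes $q\le5\log|D|$ not dividing $2ND$ satisfy $\sum\log q\ge(4-o(1))\log|D|$. If all of them had $\rho(1,q)<\rho_D/5$, the left side of \eqref{main} would be at least $(\frac{16}5-o(1))\log|D|$. So one of them has $\rho(1,q)\ge\rho_D/5$.

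There are $\varphi(n_q)h(D)$ characters of $G_q$ faithful at $q$, and $h(D)\gg_\epsilon|D|^{1/2-\epsilon}$ by Siegel's theorem. The non-zero $P_\chi$ lie in distinct eigenspaces, so they are linearly independent. \qed

\subsection{Proof of Theorem~\ref{th2}.}
Let $e(c)$ be the proportion of $\chi\in\wh G_c$ with $P_\chi=0$. We use the fact that when $c$ has many prime factors, almost every character is faithful at one of them.

Let $\cP$ be the set of primes $q$ such that $\varphi(q\pm1)\ge\kappa(q\pm1)$ for both signs. We have
\[
\sum_{Q<q\le2Q}\ \sum_{\substack{\ell\mid q^2-1\\ \ell\text{ prime}}}\frac1\ell\ll\frac Q{\log Q},
\]
by the Brun--Titchmarsh inequality for $\ell\le\sqrt Q$, and trivially for larger $\ell$. So we can fix an absolute $\kappa>0$ such that $\cP$ contains at least half of the primes in $(Q,2Q]$ for all large $Q$.

\emph{Proof of} (i). Put $Q=(\log|D|)^5$ and $r=\lceil3\kappa^{-1}\log\log|D|\rceil$. There are $\gg Q/\log Q$ admissible primes in $\cP\cap(Q,2Q]$. Let $c$ be the product of a uniformly random set of $r$ of them. Then $c\le(2Q)^r$, which is within the required range and less than $|D|^{1/100}$.

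A character of $G_c$ is imprimitive, or faithful at no prime, or primitive and faithful at some $q\mid c$. Hence
\[
e(c)\le\sum_{q\mid c}\frac1{n_q}+(1-\kappa)^r+\sum_{q\mid c}\bigl(1-\rho(c/q,q)\bigr).
\]
To average a term of the last sum, we fix $c/q$ and apply Theorem~\ref{th3} with $\rho_D=1$. This shows that the last sum has expectation $\ll r\log|D|/Q$. So we can choose $c$ with $e(c)\ll(\log|D|)^{-3}$.

All three integers in (i) are at least $(1-e(c))h_c$. For the upper bounds, note that $\rho_D=1$ implies $(D,N)=1$ when $D$ is large. Thus $K[c]$ is unramified at the primes dividing $N$, and cannot contain a field of complex multiplication of $E$. By \S\ref{GZK}, each $\chi$ with $P_\chi\ne0$ contributes exactly $1$ to the rank of $E(K[c])$ and to the order of vanishing of \eqref{factor}. Every other $\chi$ contributes $O(\log|D|\log\log|D|)$ to the rank, by Lemma~\ref{descent}. It contributes $O(\log|D|)$ to the order of vanishing, by \cite[Proposition 5.7]{IK}. This proves (i).

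\emph{Proof of} (ii). Put $Y=(\log|D|)^2$. If $c=c'qm$, the proportion of $\chi\in\wh G_c$ with conductor $c'q$ is at most $1/\varphi(m)$. Hence
\[
e(c)\le\prod_{\substack{q\mid c\\ q\in\cP,\ q>Y}}(1-\kappa)+\sum_{\substack{c=c'qm\\ q>Y}}\frac{1-\rho(c',q)}{\varphi(m)} .
\]
We sum over admissible $c\le C$. The sum of $1/q$ over $q\in\cP\cap(Y,C]$ tends to infinity. By the Tur\'an--Kubilius inequality, the first term therefore contributes $o(C)$. By Theorem~\ref{th3}, the second term contributes
\[
\ll\sum_{m\ge1}\frac1{\varphi(m)}\cdot\frac C{mY}\cdot\log|D|\ll\frac C{\log|D|}.
\]
Thus $\sum_{c\le C}e(c)=o(C)$, which implies (ii). \qed

\section{Non-vanishing of the periods.}\label{secnonzero}

\subsection{Galois conjugation.}
The group $\Gal(\Qb/K)$ acts on $\Psi_c$ through the values of the characters.

\begin{lemma}\label{galois}
If $\theta(\psi)=0$ and $\sigma\in\Gal(\Qb/K)$, then $\theta(\psi^\sigma)=0$.
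\end{lemma}

\begin{proof}
Let $\cR\subset\wh K^\times$ be a set of representatives for $G_c$. By hypothesis, the form $\sum_{t\in\cR}\psi(t)^{-1}t^{(c)}\omega$ vanishes at $x_c$. The forms $t^{(c)}\omega$ are defined over $\Q$, so $\sum_{t\in\cR}\psi^\sigma(t)^{-1}t^{(c)}\omega$ vanishes at $x_c^\sigma$. By \eqref{recip}, $x_c^\sigma=x_ca^{(c)}$ for some $a\in\wh K^\times$. Pulling back by $a^{(c)}$ gives
\[
0=\sum_{t\in\cR}\psi^\sigma(t)^{-1}\Phi(at)=\psi^\sigma(a)\,\theta(\psi^\sigma).\qedhere
\]
\end{proof}

\subsection{Kummer theory.}
Write $J=J_c$. It is the direct sum of the groups $K_p^\times/\Q_p^\times\cO_{c,p}^\times$. Its torsion subgroup is therefore
\[
J_\tors=\prod_{p\mid c}\Delta_p\times\prod_{p\mid D}\Z/2\Z ,
\]
where the factor at $p\mid D$ is generated by a uniformizer of $K_p$. The ramified primes generate $\Cl_D[2]$, so
\begin{equation}\label{genus}
J/\Gamma J_\tors=\Cl_D/\Cl_D[2].
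\end{equation}

\begin{lemma}\label{kummer}
Suppose that $c=1$, or that $\Cl_D$ has no element of order $4$. Then any two elements of $\Psi_c$ that agree on $J_\tors$ are conjugate over $K$.
\end{lemma}

\begin{proof}
Fix $\psi\in\Psi_c$. The elements that agree with $\psi$ on $J_\tors$ are its twists by the characters of the group \eqref{genus}.

Suppose that $c=1$. We use Kneser's theorem~\cite{Kne}. Let $V\subset\Qb^\times$ be a group containing $K^\times$ with finite index. Assume that every root of unity of odd prime order in $V$ lies in $K$, and that $1\pm i\in V$ implies $i\in K$. The theorem states that $[K(V):K]=[V:K^\times]$.

Take $V=K^\times\psi(J)$. Since $\psi(J_\tors)\subset\{\pm1\}$, we have $\psi(\Gamma J_\tors)\subset K^\times$. Conversely, suppose that $\psi(t)$ is the product of an element of $K^\times$ and a root of unity. By \eqref{radical} the ideal $\fa/\bar\fa$ is principal. So $\fa^2$ is principal, and $t\in\Gamma J_\tors$. It follows that $V/K^\times\simeq J/\Gamma J_\tors$, and that every root of unity in $V$ lies in $K$. Since $(1\pm i)^2=\pm2i$, both hypotheses of Kneser's theorem hold. So $\psi$ has $[J:\Gamma J_\tors]$ conjugates over $K$. They all agree with $\psi$ on $J_\tors$, which proves the lemma in this case.

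Suppose now that $\Cl_D$ has no element of order $4$. The map $\sigma\mapsto\psi^\sigma/\psi$ is a homomorphism from $\Gal(\Qb/\Q^{\mathrm{ab}})$ to the dual of \eqref{genus}. It suffices to show that it is onto. If it is not, there is $t\notin\Gamma J_\tors$ with $\psi(t)\in\Q^{\mathrm{ab}}$. In the notation of \eqref{radical}, the binomial $Z^{h_c}-\iota(\alpha)$ then has an abelian Galois group over $K$.

By Schinzel's theorem \cite[Theorem 2]{Sch}, if $Z^n-a$ has an abelian Galois group over $K$, then $a^w\in K^{\times n}$, where $w$ is the number of $n$-th roots of unity in $K$. Here $w\mid2$, so $(\fa/\bar\fa)^2$ is principal. Thus $\fa^4$ is principal, and by hypothesis so is $\fa^2$. This contradicts $t\notin\Gamma J_\tors$.
\end{proof}

\subsection{Counting zeros.}
Let $d$ be the divisor of $D$ chosen in \S\ref{results}, and put
\[
S=\prod_{p\mid c}\Delta_p\times\prod_{p\mid d}\Z/2\Z\subset J_\tors .
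\]

\begin{lemma}\label{zeros}
Let $D$ be large and $c\le|D|^{1/100}$. Let $\xi$ be a character of $S$ that is non-trivial on each $\Delta_p$. There is $\psi\in\Psi_c$ with $\psi|_S=\xi$ and $\theta(\psi)\neq0$.
\end{lemma}

\begin{proof}
Represent the elements of $S$ by ideles supported at the primes dividing $cd$, and put
\[
\omega_\xi=\sum_{s\in S}\xi(s)^{-1}s^{(c)}\omega .
\]

We first show that $\omega_\xi\ne0$. This can be checked in $\pi_p$ for each $p\mid cd$ separately. For a lattice $\Lambda=b\Z_p^2$, let $e_\Lambda\in\pi_p$ be the translate by $b$ of the spherical vector. The stabilizers of two adjacent lattices generate a group containing $SL_2(\Q_p)$. As $\pi_p$ is irreducible and infinite-dimensional, no non-zero vector is fixed by both. Put $\Lambda_0=g_p\Z_p^2$, and translate $\omega_\xi$ by $g_c$.

For $p\mid d$, the local vector is $e_{\Lambda_0}\pm e_{\Lambda_1}$ with $\Lambda_1$ adjacent to $\Lambda_0$, so it is non-zero. For $p\mid c$, the local vector is $\sum_\Lambda a_\Lambda e_\Lambda$, where $\Lambda$ runs over the $p+1$ neighbours of $\Lambda_0$. The coefficients $a_\Lambda$ are not all zero, and their sum is zero. The vectors of sum zero in $\C[\mathbb P^1(\F_p)]$ form an irreducible representation of the stabilizer of $\Lambda_0$. If the local vector were zero, all the $e_\Lambda$ would thus be equal. Their common value would be fixed by the stabilizers of two adjacent lattices, which is impossible.

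Next, $\omega_\xi$ has level $U'=\bigcap_{s}s^{(c)}U(s^{(c)})^{-1}$. At $p\mid d$ this is an Iwahori subgroup. At $p\mid c$ it contains a conjugate of $1+pM_2(\Z_p)$. Hence
\[
[U:U']\le c^4\prod_{p\mid d}(p+1)\ll|D|^{0.45}.
\]
The components of $X_{U'}(\C)$ are indexed by $\wh\Z^\times/\Nrd(U')$, so there are $O(c)$ of them. Choose one on which $\omega_\xi$ is not identically zero. By the valence formula, $\omega_\xi$, viewed as a modular form of weight two, has $O(|D|^{0.45})$ zeros there.

Consider the points $[\tau,tg_c]$ of $X_{U'}$, for $t\in\wh K^\times$. There are at least $h(D)$ of them, since the point determines the class of $t$ in $\Cl_D$. The group $\wh K^\times$ acts on the set of components through the norm. The image of the norm in $\wh\Q^\times/\Q_{>0}=\wh\Z^\times$ is $\ker\chi_D$. For large $D$ there is a prime $p\mid D$ with $p\nmid Nd$. Then $\Z_p^\times\subset\Nrd(U')$, and $\chi_D$ is non-trivial on $\Z_p^\times$. So the action on the components is transitive, and each component contains the same number of our points. By Siegel's theorem this number is $\gg h(D)/c\gg|D|^{0.48}$.

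Therefore $\omega_\xi$ does not vanish at some point $x_ct^{(c)}$. This means that $\sum_s\xi(s)^{-1}\Phi(ts)\neq0$, and the lemma follows from \eqref{inversion}.
\end{proof}

\subsection{Proof of Proposition~\ref{nonzero}.}
The group $\Gamma\cap J_\tors$ has order two and is generated by $\sqrt D$. This element is not in $S$, since some odd prime divides $D$ but not $d$. Thus each character $\xi$ of $S$ has exactly $2^{\nu(D)-1}=1/\rho_D$ extensions to $J_\tors$ that agree with $\iota$ on $\Gamma\cap J_\tors$. Each of these is the restriction of the same number of elements of $\Psi_c$.

Let $\xi$ be non-trivial on each $\Delta_p$. By Lemma~\ref{zeros}, one of its extensions is the restriction of some $\psi$ with $\theta(\psi)\neq0$. By Lemmas~\ref{galois} and~\ref{kummer}, every element of $\Psi_c$ with this restriction has a non-zero period. Summing over $\xi$ proves the proposition. \qed

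\section{Size of the periods.}\label{secsize}
We prove Proposition~\ref{size}. Let $v$ be a place above $p$. If $p$ is finite, choose the representatives in \eqref{theta} with $t_p=1$. Then $|\psi(t)|_v=1$ by \eqref{radical}. By Lemma~\ref{norms}(c) and (d),
\[
\nm{\Phi(t)}_v=\nm{\omega(x_ct^{(c)})}_v\le C_p .
\]
Hence $\nm{\theta(\psi)}_v\le C_p$ for finite $p$, and $\nm{\theta(\psi)}_v\le C_\infty h_c$ for $p=\infty$. This gives the first assertion. If $\theta(\psi)\ne0$, Lemmas~\ref{norms}(a) and~\ref{height} now give
\begin{equation}\label{product}
\sum_{v\nmid N\infty}m_v\log\frac1{\nm{\theta(\psi)}_v}\le\cL_D+\log(ch_c)+O(1),
\end{equation}
and every term on the left is non-negative.

Let $v\mid q$ with $q\nmid NDch_c$, and let $W$ be the ring of Witt vectors of $\overline\F_q$. Choose the representatives with $t_q=1$. The forms $t^{(c)}\omega$ then have a common good level $U'$ at $q$, and they are defined over $\Q$. By \eqref{recip}, the image of $x_c$ in $X_{U'}$ is fixed by the inertia group at $v$. So it is a $W$-point of the smooth model, and the $\Phi(t)$ lie in its cotangent lattice over $W$. Since $q\nmid Dh_c$, \eqref{radical} shows that $\psi(t)\in W^\times$. So $\theta(\psi)$ lies in the same $W$-lattice. By Lemma~\ref{norms}(b), $\nm{\theta(\psi)}_v<1$ implies $\nm{\theta(\psi)}_v\le1/q$. The proposition follows from \eqref{product}. \qed

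\section{The congruence.}\label{seccong}
We prove Proposition~\ref{cong}. Fix $c$, $q$ and $v$ as in the statement. Let $\cO_v\subset\Qb$ be the valuation ring of $v$, let $k=\overline\F_q$ be its residue field, and let $W=W(k)$.

Let $\cR$ be a set of representatives for $G_{cq}$ with $t_q=1$ for all $t\in\cR$. For such $t$ we have $t^{(cq)}=t^{(c)}$. Choose a good level $U'$ at $q$ on which all the morphisms $f_t=f\circ R_{t^{(c)}}$ are defined. Note that $f_t^*\omega_E=t^{(c)}\omega$. Fix a generator of the cotangent lattice at $x_c$, and let $b_t\in k$ be the reduction of the coordinate of $\Phi(t)$.

\subsection{Two Heegner points in one residue disc.}

\begin{lemma}\label{derivative}
There are $u,u'\in\Delta_q$ with the following property. Put
\[
Q_t=\bigl(P_{cq}^{\,u'}-P_{cq}^{\,u}\bigr)^{\sigma_t}\qquad(t\in\cR),
\]
and let $M\subset E(K[cq])$ be the group generated by the $Q_t$. Then there is a homomorphism $\lambda:M\to k$ with $\lambda(Q_t)=b_t$ for all $t\in\cR$.
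\end{lemma}

\begin{proof}
Consider the $n_q$ points $[\tau,ug_{cq}]$ of $X_{U'}$, for $u\in\Delta_q$. They are distinct, because $\cO_K^\times=\{\pm1\}$ and $\Delta_q$ acts freely on the lattices of \S\ref{heegner}. They belong to the divisor $T_q(x_c)$. Since $n_q\ge3$, \S\ref{reduction} shows that two of them,
\[
y=[\tau,ug_{cq}]\quad\text{and}\quad y'=[\tau,u'g_{cq}],
\]
have the same reduction $\bar y$ at $v$. Moreover $\bar y$ is a central translate of $\Frob^j(\bar x_c)$, with $j=\pm1$. By \eqref{recip},
\[
Q_t=f_t(y')-f_t(y).
\]

Let $\cO$ be the ring of integers of a finite extension of $W[1/q]$ over which $y$ and $y'$ are defined, and let $\mathfrak m$ be its maximal ideal. Write the completed local ring of the smooth model at $\bar y$ as $W[[w]]$. Then $\delta=w(y')-w(y)$ is a non-zero element of $\mathfrak m$. Let $z$ be a parameter of the formal group $\wh E$ with $\omega_E=(1+O(z))\,dz$. The map
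\[
\lambda_0:\wh E(\delta\cO)\to k,\qquad Q\mapsto z(Q)/\delta\bmod\mathfrak m,
\]
is a homomorphism, because the formal group law is addition modulo terms of degree two.

On the residue disc of $\bar y$, the function $z(f_t(\cdot)-f_t(y))$ is a power series in $w-w(y)$ with coefficients in $\cO$. Its constant term is zero. Since $\omega_E$ is invariant under translation, its linear coefficient is $(f_t^*\omega_E/dw)(y)$. Evaluating at $y'$, we find that $Q_t\in\wh E(\delta\cO)$ and
\[
\lambda_0(Q_t)=\frac{t^{(c)}\omega}{dw}(\bar y).
\]
The reductions of the forms $t^{(c)}\omega$ are defined over $\F_q$ and are invariant under the centre. In a local generator of the cotangent bundle defined over $\F_q$, their values at $\Frob^j(\bar x_c)$ are the $q^j$-th powers of their values at $\bar x_c$. Hence $\lambda_0(Q_t)=a\,b_t^{q^j}$, where $a\in k^\times$ does not depend on $t$. The map $\lambda=(a^{-1}\lambda_0)^{q^{-j}}$ is additive and has the required property.
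\end{proof}

\begin{lemma}\label{detect}
Let $\chi$ be a primitive character of $G_{cq}$. If $\sum_{t\in\cR}\chi(t)^{-1}b_t\neq0$ in $k$, then $P_\chi\neq0$.
\end{lemma}

\begin{proof}
The group $M$ has no $q$-torsion. Indeed, $E[q]$ is an irreducible Galois module for $q>163$, by Mazur's theorem~\cite{Maz}. A point of order $q$ over the Galois extension $K[cq]/\Q$ would therefore give all of $E[q]$, and hence $\mu_q\subset K[cq]$. This is impossible, since $\Gal(K[cq]/\Q)$ is generalized dihedral and its abelian quotients are killed by $2$.

It follows that $M\otimes\cO_v$ embeds in $M\otimes\C$. Extend $\lambda$ to an $\cO_v$-linear map $M\otimes\cO_v\to k$. By hypothesis it does not vanish on $\sum_t\chi(t)^{-1}Q_t$. So this element is non-zero in $M\otimes\C$, where it equals $(\chi(u')-\chi(u))P_\chi$.
\end{proof}

\subsection{Reduction of a Hecke character.}
Fix $\psi_0\in\Psi_1$. On the ideles with $t_q=1$, its values are units at $v$. Let $\bar\psi_0$ be its reduction on this group of ideles, which maps onto $G_{cq}$.

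\begin{lemma}\label{reduce}
The character $\bar\psi_0$ factors through $G_{cq}$. It is injective on $\Delta_q$, and trivial on $\Delta_p$ for $p\mid c$.
\end{lemma}

\begin{proof}
Suppose that $t_q=1$ and $t=\alpha u$, with $\alpha\in K^\times$ and $u\in\wh\cO_{cq}^\times$. Then $\alpha$ is a unit of $\Z_q+q\cO_{K,q}$. So $\alpha\equiv\bar\alpha\pmod q$, and $\psi_0(t)=\iota(\alpha)\equiv1$. This proves the first assertion.

An element of $\Delta_q$ is the class of some $\alpha\in\cO_K$ prime to $q$. In $G_{cq}$ it is represented by the idele that equals $1$ at $q$ and $\alpha^{-1}$ elsewhere. Since $\psi_0$ is unramified, its value on this idele is $\iota(\alpha)^{-1}$. This reduces to $1$ if and only if $\alpha\equiv\bar\alpha$ modulo $v$. Whether $q$ is split or inert, the latter means that $\alpha\bmod q$ lies in $\F_q^\times$. The last assertion holds because $\psi_0$ is unramified at $p$.
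\end{proof}

\subsection{Proof of Proposition~\ref{cong}.}
Let $\chi_0$ be the character of $G_{cq}$ of order prime to $q$ that reduces to $\bar\psi_0$. To a primitive $\psi=\psi_0\eta\in\Psi_c$ we attach $\chi=\chi_0\eta$. This map is injective. By Lemma~\ref{reduce}, $\chi$ is primitive, and its restriction to $\Delta_q$ is the faithful character $\chi_0|_{\Delta_q}$.

We have $\chi(t)\equiv\psi(t)$ modulo $v$ for $t\in\cR$. So $\sum_{t\in\cR}\chi(t)^{-1}b_t$ is the reduction of the coordinate of
\[
\sum_{t\in\cR}\psi(t)^{-1}\Phi(t)=n_q\,\theta(\psi).
\]
As $q\nmid n_q$, Lemma~\ref{detect} shows that $\nm{\theta(\psi)}_v=1$ implies $P_\chi\neq0$.

There are $h_c^*$ primitive characters of $G_{cq}$ with restriction $\chi_0|_{\Delta_q}$, so the required inequality holds among them. The condition $P_\chi\neq0$ is preserved when $\Gal(\Qb/\Q)$ acts on the values of $\chi$. This action preserves primitivity and is transitive on the faithful characters of the cyclic group $\Delta_q$. The proportion is therefore the same for every faithful restriction, and it equals $\rho(c,q)$. \qed

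\section{Appendix: a bound for one eigenspace.}

\begin{lemma}\label{descent}
If $c\le|D|$ and $\chi\in\wh G_c$, the $\chi$-eigenspace of $E(K[c])\otimes\C$ has dimension $O(\log|D|\log\log|D|)$.
\end{lemma}

\begin{proof}
Let $r(\chi)$ be this dimension, $m$ the order of $\chi$, and $K_\chi/K$ the cyclic extension cut out by $\chi$. The $\varphi(m)$ conjugates of $\chi$ occur with the same multiplicity, so $\varphi(m)r(\chi)\le\rank E(K_\chi)$.

The field $F=K_\chi(E[2])$ has degree $n\le12m$. By the conductor-discriminant formula, the root discriminant of $K_\chi$ is at most $c|D|^{1/2}$. The root discriminant of a compositum is at most the product of the root discriminants. Hence $\log|d_F|\ll m\log|D|$.

Every ideal class of $F$ contains an integral ideal of norm at most $|d_F|^{1/2}$. So the class number of $F$ is at most $|d_F|\zeta_F(2)\le|d_F|\zeta(2)^n$. The usual $2$-descent gives
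\[
\rank E(F)\le2\,\#\{v\mid2N\infty\}+2\dim_{\F_2}\Cl(F)[2]\ll m\log|D| .
\]
Finally $m/\varphi(m)\ll\log\log|D|$.
\end{proof}

\end{document}
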